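\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Convergence of the Lyapunov spectrum under state mixing in the time-delayed tent map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lyapunov exponents of a chaotic time-delay system, multiplied by the delay, are expected to approach a limiting curve. Albers and Atay observed this numerically for $x_{t+1}=(1-\beta)f(x_t)+\beta f(x_{t-\tau})$ with $f$ the tent map, and computed the spectrum exactly at $\beta=1$, where the system decouples. We prove the convergence for almost every $\beta$ in an interval $(\beta_0,1)$ that does not depend on the delay. The results include (i) a unique absolutely continuous invariant measure, with entropy $\ln2\beta$ regardless of the delay; (ii) convergence of the distribution of the rescaled exponents, with time sent to infinity before the delay and with no added noise; and (iii) a formula for the limit in terms of a determinant on the square lattice.
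\end{abstract}

\section{Introduction}

When the delay of a chaotic system grows, its Lyapunov exponents become more numerous and move closer to zero. Computations going back to Farmer \cite{Farmer} indicate that the two effects balance, so that the rescaled spectrum has a limit. Albers and Atay \cite{AA} examined this for a map mixed with a single state from the distant past. For a pure delay they proved that all exponents are equal and that the entropy does not depend on the delay. For mixed states they found numerically that the distribution of exponents follows a convergent scaling. The aim of this paper is to prove such a scaling for their delayed tent map.

Exact results are available when the linearized equation does not fluctuate. Lepri et al.\ \cite{Lepri} treated delayed maps of constant slope, and Sieber et al.\ \cite{Sieber} treated periodic orbits of delay equations. Fluctuations change the scaling laws, as J\"ungling and Kinzel \cite{JK} showed by simulation and stochastic modeling. The large-delay limit of the invariant density was studied perturbatively in \cite{Manffra}. For spatially extended systems the question goes back to Ruelle \cite{Ruelle}, and Sinai \cite{Sinai} obtained a limiting spectrum by sending the size to infinity \emph{before} the time. The difficulty is to exchange these limits. Clark's recent calculation for random neural networks \cite{Clark}, for example, takes an analogous exchange as its main assumption. Gaps between exponents have recently been bounded below for large transfer matrices with Gaussian blocks \cite{Drogin}, but the randomness in our Jacobians consists only of correlated signs. To our knowledge, convergence in the usual order of limits has not been proved before for the natural measure of a deterministic chaotic delay system with fluctuating Jacobian.

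Several tools are borrowed. The space-time arrangement of the orbit is that of \cite{GP}. Our mixing estimate adapts the decoupling method of Keller and Liverani \cite{KL}. The link between exponents and Fuglede--Kadison determinants is due to Deninger \cite{Deninger}, and approximation of such determinants on boxes is studied by Li and Thom \cite{LT}. Free sites and probabilistic unique continuation come from work on the Anderson--Bernoulli model \cite{BK,DS}, and the use of integrality to control small singular values follows L\"uck \cite{Luck}. We prove the versions that we need.

Section \ref{sec:frame} introduces the system, and section \ref{sec:diag} defines the diagnostics and states the theorem. Section \ref{sec:signs} studies the sequence of slopes along an orbit. Section \ref{sec:spec} finds the spectrum over times of order $\tau^2$, and then shows that it persists for infinite times.

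\section{Framework}\label{sec:frame}

We consider
\begin{equation}\label{main}
x_{t+1}=(1-\beta)f(x_t)+\beta f(x_{t-\tau}),\qquad f(x)=1-|2x-1|,\quad x\in[0,1].
\end{equation}
Put $d=\tau+1\ge3$, $a=2(1-\beta)$, $b=2\beta$ and $y=2x-1$. Then
\begin{equation}\label{y}
y_t=1-a|y_{t-1}|-b|y_{t-d}|.
\end{equation}
This defines a piecewise affine map $\mathbf F$ of the cube $[-1,1]^d$, with $|\det D\mathbf F|=b$. Throughout, $a>0$ is smaller than an absolute constant.

Write $y_t=s_tr_t$ with $s_t=\pm1$ and $r_t\ge0$. Solving backward gives
\begin{equation}\label{back}
r_{t-d}=(1-s_tr_t-ar_{t-1})/b.
\end{equation}
This recursion contracts, so the present and future signs determine the state. If $\delta y$ is a tangent vector, then $u_t=s_t\,\delta y_t$ solves
\begin{equation}\label{tan}
s_tu_t+au_{t-1}+bu_{t-d}=0.
\end{equation}

We regard the time $t=i+jd$, $1\le i\le d$, as the \emph{site} in column $i$ and row $j$. A \emph{box} is a set $\{t_0+i+jd:0\le i,j<\ell\}$ with $\ell\le d/2$, identified with a square in $\mathbb Z^2$. The distance between $t$ and $t'$ is the least $\max(|i|,|j|)$ with $t-t'=i+jd$. Row $0$ is the initial condition, which is uniformly distributed under $\PP$. The notation $o(\cdot)$ refers to $d\to\infty$, and constants $C$ never depend on $d$. All estimates for blocks of rows are uniform in the position of the block after row $2d$.

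The \emph{open chain} is (\ref{y}) with the term $a|y_{t-1}|$ omitted in column $1$. By induction on $t$, an orbit and the open chain with the same initial condition satisfy
\begin{equation}\label{cone}
|y_{i+jd}-y'_{i+jd}|\le2(2a)^i4^j .
\end{equation}
The same bound holds for two orbits of (\ref{y}) whose initial conditions differ in one column only, with $i\in[0,d)$ counted cyclically from that column.

\section{Diagnostics}\label{sec:diag}

Our diagnostics are the metric entropy $h_\mu$ and the Lyapunov exponents $\chi_1\ge\dots\ge\chi_d$ of $\mathbf F$. Singular values $\sigma_i$ are listed in decreasing order.

The limit will be described by one further quantity. Given signs $(s_x)_{x\in\mathbb Z^2}$, set
\[
(Au)_x=s_xu_x+u_{x-(1,0)}+u_{x-(0,1)},\qquad A^\phi=e^{\phi}Ae^{-\phi}\quad(\phi:\mathbb Z^2\to\mathbb R).
\]
A vector $p\in\mathbb R^2$ is identified with the function $p\cdot x$. For a finite set $B$, let $A_B^\phi$ consist of the equations indexed by $B$, and define
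\[
G^\delta(B,\phi)=\tfrac12\ln\det\big(A^\phi_B(A_B^\phi)^\top+\delta^2I\big),\qquad G=G^0.
\]
By Fischer's inequality $G^\delta$ is subadditive in $B$. By the Cauchy--Binet formula $e^{2G}$ is a sum of squared minors. One of these minors is $\pm1$, and each is a constant times a product of at most $|B|$ factors $e^{\phi(x)-\phi(x')}$ with $x,x'$ adjacent. Hence $G\ge0$, $G$ is convex in $\phi$, and
\begin{equation}\label{lip}
|G(B,\phi)-G(B,\phi')|\le|B|\,\|\nabla(\phi-\phi')\|_\infty .
\end{equation}
If the signs have a translation invariant law $\nu$, subadditivity over squares $Q_\ell$ of side $\ell$ gives a convex function
\begin{equation}\label{Phi}
\Phi(p)=\lim_{\ell\to\infty}\ell^{-2}\E_\nu G(Q_\ell,p)=\inf_\ell\ell^{-2}\E_\nu G(Q_\ell,p).
\end{equation}
The convergence is locally uniform by (\ref{lip}). We take for $\nu$ the large-delay limit of the signs of (\ref{y}), which is constructed in Lemma \ref{l:law}.

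\begin{theorem}[Large-delay limit of the spectrum]\label{thm}
There is $\beta_0<1$ with the following properties.

(a) For every $\beta\in(\beta_0,1)$ and $d\ge3$, the system (\ref{main}) has a unique absolutely continuous invariant probability measure $\mu_d$. Lebesgue almost every initial condition has the exponents of $\mu_d$, and
\[
h_{\mu_d}=\sum_i\chi_i=\ln2\beta,\qquad \ln\frac{2\beta}{3-2\beta}\le d\chi_i\le\ln\frac{2\beta}{2\beta-1}.
\]

(b) For Lebesgue almost every $\beta\in(\beta_0,1)$ there is a nonincreasing function $\Lambda_\beta$ on $(0,1)$ such that
\[
\lim_{d\to\infty}d\,\chi_{\lceil\rho d\rceil}=\Lambda_\beta(\rho)
\]
at every continuity point $\rho$ of $\Lambda_\beta$. It is determined by
\begin{equation}\label{formula}
\int_0^1(\Lambda_\beta(\rho)-\lambda)^+\,d\rho=\Phi(\ln a,\ln b-\lambda),\qquad\lambda\in\mathbb R .
\end{equation}
\end{theorem}

Part (b) is the main result. It says that the distribution of the numbers $d\chi_i$ converges weakly. At $\beta=1$ the two bounds in (a) meet at the pure-delay value found in \cite{AA}.

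\section{Effects of state mixing on the sequence of slopes}\label{sec:signs}

\subsection{Loss of memory}

Let $L$ be the transfer operator of $\mathbf F^d$, which updates the $d$ columns in turn. Let $\omega(y)=1$ for $y<1/2$ and $\omega(y)=0.7$ otherwise. For $h$ of bounded variation on $\mathbb R^d$ and supported in the cube, put
\[
V_i(h)=\int\omega(y_i)\,|\partial_ih|,\qquad V(h)=\max_iV_i(h).
\]
Then $\|h\|_1\le2V(h)$, and the one-coordinate marginals of $h$ are bounded by $V(h)$. The Gagliardo--Nirenberg inequality gives $\|h\|_{d/(d-1)}\le2V(h)$.

\begin{lemma}[Variation bound]\label{l:LY}
We have $V(Lh)\le\frac45V(h)+4\|h\|_1$, and $V\le CV(h)$ at the intermediate steps. The same holds if $h$ is split into components according to all past signs, with each $V_i$ and the $L^1$ norm summed over the components.
\end{lemma}

\emph{Proof.} With the other coordinates fixed, an update is $y\mapsto c-b|y|$ with $1-a\le c\le1$. The images of the two halves of $h$ have total weighted variation at most
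\[
b^{-1}\int_{y\ne0}\omega(c-b|y|)\,|dh|+0.7\,b^{-1}\big(|h(0+)|+|h(0-)|\big).
\]
The last bracket is at most the variation on $0<|y|<1/8$ plus $8\|h\|_1$. The coefficient of $|dh|$ is therefore $1.4/b$ on that set and at most $1/b$ elsewhere. Both are at most $\frac34\omega(y)$. So updating column $i$ replaces $V_i$ by $V_i'\le\frac34V_i+3\|h\|_1$. By the chain rule it adds at most $2aV_i'$ to $V_{i-1}$ (indices mod $d$), and it increases no other $V_k$.

The largest $V_i'$ in a sweep, call it $W$, thus satisfies $W\le\frac34(V(h)+2aW)+3\|h\|_1$. Also $V(Lh)\le(1+2a)W$. This proves the bound. The two halves were estimated separately, which proves the last assertion. \qed

\medskip
In particular $V\le20$ in every row under $\PP$, and every $y_t$ has density at most $C$. The one-dimensional estimate also shows that in the open chain each entry has density at most $C$ \emph{conditionally on all earlier columns}. We will further use the elementary fact that changing $(c,b)$ by $\epsilon$ changes the result of updating column $i$ by at most $C\epsilon V_i(h)$ in $L^1$.

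\begin{lemma}[Loss of memory]\label{l:mix}
If $\int h=0$, then $\|L^nh\|_1\le Cd\,e^{-\sqrt n}\,V(h)$.
\end{lemma}

\emph{Proof.} Let $\Pi_J$ average over the coordinates in $J$. Telescoping gives
\begin{equation}\label{tele}
h-\Pi_Jh=\sum_{q\in J}h_q,\qquad\Pi_qh_q=0,\quad V(h_q)\le4V(h).
\end{equation}
Let $D(n)$ be the supremum of $\|L^nh\|_1$ over all $q$ and all $h$ with $\Pi_qh=0$ and $V(h)\le1$. By (\ref{tele}) it suffices to show $D(n)\le Ce^{-\sqrt n}$. Fix such $q$ and $h$.

First, decouple column $q$: let it follow $y\mapsto1-2|y|$ and remove its input to the next column. The full tent map halves the variation inside $(-1,1)$, so the decoupled evolution reduces $\|h\|_1$ to at most $C2^{-n}$. Each true sweep differs from a decoupled one by at most $Ca$ in $L^1$. Hence $D(n)\le C(2^{-n}+na)$.

Second, let $J_n$ consist of the columns at cyclic offsets $0,\dots,n$ from $q$. We claim that $\|\Pi_{J_n}L^nh\|_1\le C2^{-n}$. This is trivial if $J_n$ contains every column. Otherwise let $|g|\le1$ be independent of the coordinates in $J_n$, and mollify $g$ at scale $2^{-i}$ in the coordinate at offset $i>n$. This changes $\int gL^nh$ by at most $C2^{-n}$. By (\ref{cone}), the mollified function composed with $\mathbf F^{nd}$ varies with $y_q$ by at most $C\sum_{i>n}2^i(2a)^i4^n\le C2^{-n}$. Since $\Pi_qh=0$, the claim follows.

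Lemma \ref{l:LY} gives $V(L^{2n}h)\le C(D(n)+0.8^n)$. Applying (\ref{tele}) to $L^{2n}h$ with $J=J_{2n}$, we obtain
\[
D(3n)\le Cn\,(D(n)+0.8^n)\,D(n)+C4^{-n}.
\]
For a large absolute constant $C_1$, the quantity $E(n)=C_1n(D(n)+0.8^n)$ therefore satisfies $E(3n)\le E(n)^2$. By the first step, $E(n_0)\le1/2$ for a fixed large $n_0$ and all small $a$. Thus $D(3^kn_0)\le2^{-2^k}$. This suffices, because $D$ is nonincreasing and $\log_32>1/2$. \qed

\begin{lemma}[The law of the signs]\label{l:law}
(a) There is a unique absolutely continuous invariant probability measure $\mu_d$. From row $d$ on, the law of the orbit is within $Cde^{-\sqrt d}$ of the stationary law in total variation.

(b) There is a translation invariant law $\nu$ on $\{\pm1\}^{\mathbb Z^2}$ such that the signs in any box have law within $o(1)$ of $\nu$ in total variation.

(c) The signs before any row and those at least $\sqrt d$ rows later are independent up to $o(1)$ in total variation.

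(d) Suppose that for each large $d$, every sign pattern $s$ of some fixed length at most $d^3$ is assigned a set $\mathcal B(s)$ of parameters, of measure at most $d^{-20}$. Then for almost every $a$, the pattern produced by (\ref{y}) satisfies $\PP(a\in\mathcal B(s))\to0$.
\end{lemma}

\emph{Proof.} (a) By Lemma \ref{l:mix}, the iterates of all probability densities of bounded variation converge at the stated rate to one density $h_*$, and $V(h_*)\le20$. By approximation the iterates of every probability density converge to $h_*$. Uniqueness makes $h_*$ invariant and ergodic for $\mathbf F$.

(b) Let $d\le d'\le2d$. By (a) we may place the box in columns $(d/2,d]$ and rows $(2d,3d]$. Use the same initial values in the first $d$ columns of both systems. By (\ref{cone}), both orbits are within $2^{-d}$ of the same open chain on the box. Since one-site densities are bounded, their signs agree except with probability $Cd^22^{-d}$. These errors and those from (a) are summable along $d,2d,4d,\dots$, with sum $o(1)$. The limit law is translation invariant by stationarity.

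(c) Split the density into components $h_\sigma$ according to the past signs. By Lemma \ref{l:LY}, $\sum_\sigma V(h_\sigma)\le20d$. Now apply Lemma \ref{l:mix} to each $h_\sigma-\|h_\sigma\|_1h_*$.

(d) By (a) we may start the pattern at row $d$. Changing the parameter one update at a time, and using Lemma \ref{l:LY} with the signs recorded, shows that the law of the pattern is $Cd^3$-Lipschitz in $a$ in total variation. Freeze this law on parameter intervals of length $d^{-10}$. Fubini's theorem gives
\[
\int\PP(a\in\mathcal B(s))\,da\le d^{10}d^{-20}+Cd^{-7},
\]
which is summable in $d$. \qed

\subsection{Signs that can be changed}

Not every sign sequence occurs. Call a finite set $X$ of sites \emph{free} if every change of the signs on $X$ again gives the sign sequence of an orbit. This event depends only on the signs outside $X$. Because $|\det D\mathbf F|$ is constant, all admissible histories of a given state are equally likely. Consequently:
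\begin{quote}
(U) Given the signs outside $X$, if $X$ is free then the signs on $X$ are uniformly distributed.
\end{quote}

Let $\theta=0.6$. A site $t$ is \emph{$k$-critical} if $y_t$ is within $\theta^k$ of $\{-1,0,1\}$. A site is \emph{sound} if for every $k\ge k_0$ there is no $k$-critical site within distance $k$ of it.

\begin{lemma}[Most signs are free]\label{l:free}
Given $\kappa>0$, the following hold if $k_0$ is chosen large and then $a$ is small enough.

(a) A finite set of sound sites is free, provided any two of them in the same column are more than $k_0$ rows apart.

(b) Consider a fixed family of at most $e^{\kappa d/100}$ sets in a band of $O(d)$ rows. Suppose each lies in $d$ consecutive rows and has at most one site per column. With probability $1-o(1)$, each contains at most $\kappa d$ unsound sites.
\end{lemma}

\emph{Proof.} (a) Change the signs on such a set $X$ to $s'$, keep a state later than $X$, and solve (\ref{back}) to get $r'$. We must show that $r'_t\in[0,1]$ for all $t$. The difference $e_t=|r_t'-r_t|$ satisfies
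\[
e_{t-d}\le\big(e_t+ae_{t-1}+2\cdot\mathbf 1_X(t)\big)/b .
\]
Hence $e_t\le3(0.51)^{k-1}$, where $k\ge1$ is the least number of steps $-d$ or $-d+1$ leading from $X$ to $t$. If there is no such path, then $e_t=0$. If $k\ge k_0$, then $t$ is not $k$-critical and $e_t<\theta^k$, as required.

Suppose $k<k_0$, so that $t$ is not $k_0$-critical. If none of $t'+d,\dots,t'+k_0d$ lies in $X$, then $e_{t'}\le3b^{-k_0}+Ca<\theta^{k_0}/2$. If this applies to $t'=t$, we are done. Otherwise it applies to a site $t'=t+jd\in X$ with $1\le j\le k_0$, and gives $|r'_{t'}|\le1-\theta^{k_0}/2$. Iterating $r'_{x-d}=(1-s'_xr'_x)/2+O(a)$ then places $r'_t$ in $(0,1)$, at distance at least $2^{-k_0-1}\theta^{k_0}-Ca>0$ from the endpoints.

(b) The probability that a level $k>\sqrt d$ makes some site of the band unsound is at most $Cd^2\sum_{k>\sqrt d}k^2\theta^k=o(1)$. For the other levels, it suffices to treat sets in a fixed band of $2d$ rows, and to prove the bound $\kappa d/4$ in each quarter of the columns. By Lemma \ref{l:law}(a) we may translate such a region so that its $\sqrt d$-neighborhood lies in columns $(d/2,d]$ and rows $[d,4d]$. There the orbit is within $2^{-d}$ of the open chain.

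Fix a set $X$ in this region. Let $D_i$ be the largest $k\in[k_0,\sqrt d]$ such that, at some site of column $i$ within distance $k$ of $X$, the open chain is within $2\theta^k$ of $\{-1,0,1\}$. Put $D_i=0$ if there is no such $k$. At most $3\sum_iD_i$ sites of $X$ are unsound. Given the earlier columns, $D_i=k$ has probability at most $Ck^2\theta^k$. Since $\theta e^{1/4}<1$, the conditional mean of $e^{D_i/4}$ tends to $1$ uniformly as $k_0\to\infty$. Markov's inequality gives $\PP(\sum_iD_i>\kappa d/12)\le e^{-\kappa d/60}$ for large $k_0$. A union bound over the family completes the proof. \qed

\section{Effects of state mixing on the Lyapunov spectrum}\label{sec:spec}

Let $\Omega$ be a block of $n$ rows, with $N=nd$ sites. For $p\in\mathbb R^2$, let $A^p_\Omega$ be the $N\times(N+d)$ matrix of the equations
\[
s_tu_t+e^{p_1}u_{t-1}+e^{p_2}u_{t-d}=0,\qquad t\in\Omega .
\]
On a box this agrees with the definition in section \ref{sec:diag}, and we define $G(\Omega,p)$ by the same formula. A solution is determined by its values $u^0$ on the row before $\Omega$. Its $j$th row is $u^j=T_j(p)u^0$. We write $T=T_n(\ln a,\ln b)$ for the true tangent matrix. The true tangent matrix across one row has singular values in $[\frac{b-a}{1+a},\frac{b+a}{1-a}]\subset[1,3]$.

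For a set $Y$ of $d$ sites, let $\Delta_Y(p)$ be the determinant of $u^0\mapsto u|_Y$. Up to sign, this is the minor of $A^p_\Omega$ obtained by deleting the variables in $Y$. If a term of that minor has $k$ factors $e^{p_1}$ and $l$ factors $e^{p_2}$, then $k+ld$ is fixed by $Y$. Therefore
\begin{equation}\label{minor}
\Delta_Y(p)=e^{kp_1+lp_2}P_Y(e^{dp_1-p_2}),\qquad k,l\ge0,\quad k+l\le N,
\end{equation}
where $P_Y$ is an integer polynomial of degree at most $n$. Here $k$, $l$ and $P_Y$ depend only on $Y$ and the signs. For the true system the argument of $P_Y$ is $w=a^d/b$.

\subsection{Times of order $d^2$}

In this subsection $n=Md$ for a fixed integer $M$, and constants may depend on $M$. The block $\Omega$ wraps around a cylinder, so it may carry approximate solutions that no box detects. The next lemma shows that there are few of them.

\begin{lemma}[Few approximate solutions]\label{l:few}
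Suppose $\Phi$ is differentiable at $p^*$, and $p=p(d)\to p^*$. For every $\epsilon>0$, the number $D$ of singular values of $A^p_\Omega$ below $e^{-\epsilon d}$ satisfies $\E D=o(d)$.
\end{lemma}

\emph{Proof.} Let $B$ be a box of side $\ell=\lfloor d/2\rfloor$ and center $x_0$. Fix $0<\eta<\min(\epsilon,1)$, and put $\psi(x)=\eta|x-x_0|^2/\ell$ and $\delta=e^{-\eta\ell/10}$.

Tile $B$ by squares of a fixed side $r$, leaving $O(r\ell)$ sites over. On each tile $\nabla\psi$ is constant up to $o(1)$. On each tile also $G^\delta-G=o(1)$, since the Gram matrix has bounded norm and determinant at least $1$. Subadditivity, (\ref{lip}) and Lemma \ref{l:law}(b), followed by $r\to\infty$, give
\[
\E G^\delta(B,p\pm\psi)\le\sum_{x\in B}\Phi(p^*\pm\nabla\psi(x))+o(\ell^2).
\]
By convexity, $G(B,p+\psi)\ge2G(B,p)-G^\delta(B,p-\psi)$. By (\ref{Phi}) and Lemma \ref{l:law}(b), $\E G(B,p)\ge\ell^2\Phi(p^*)-o(\ell^2)$. Together these yield
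\begin{equation}\label{gap}
\E\,(G^\delta-G)(B,p+\psi)\le\ell^2\big(\zeta(\eta)+o(1)\big),
\end{equation}
where $\zeta(\eta)=\sup_{|q|\le2\eta}[\Phi(p^*+q)+\Phi(p^*-q)-2\Phi(p^*)]$. Differentiability implies $\zeta(\eta)/\eta\to0$ as $\eta\to0$.

There is a $D$-dimensional space of vectors $v$ supported in $\Omega$ with $\|(A_\Omega^p)^\top v\|\le e^{-\epsilon d}\|v\|$. Choose $J=O(M)$ boxes $B$ whose concentric cores, of side $\ell/4$, cover $\Omega$. For one core, the compression of its indicator to this space has trace at least $D/J$. So on a subspace of dimension at least $D/2J$, that core carries at least a fraction $1/2J$ of $\|v\|^2$.

For such $v$ put $\tilde v=\mathbf 1_Be^{-\psi}v$. We have $\psi\le\eta\ell/32$ on the core and $\psi\ge\eta\ell/4-C$ near the boundary of $B$. Hence
\[
\|\tilde v\|\ge(2J)^{-1/2}e^{-\eta\ell/32}\|v\|,\qquad
\|(A_B^{p+\psi})^\top\tilde v\|\le\big(e^{-\epsilon d}+Ce^{-\eta\ell/4}\big)\|v\|.
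\]
For large $d$, the matrix $A_B^{p+\psi}$ thus has at least $D/2J$ singular values below $e^{-\eta\ell/5}$. Each contributes at least $\eta\ell/10$ to $G^\delta-G$. Summing (\ref{gap}) over the $J$ boxes gives $\E D\le20J^2\ell\,(\zeta(\eta)+o(1))/\eta$. Let $d\to\infty$ and then $\eta\to0$. \qed

\medskip
The only property of the signs used here is Lemma \ref{l:law}(b). The lemma therefore also holds for the time-reversed signs, with the function $\check\Phi$ of the reflected law in place of $\Phi$.

\begin{lemma}[Finite-time spectrum]\label{l:finite}
For almost every $a$, every $M$ and every $\lambda$,
\[
\frac1d\sum_{i=1}^d\Big(\frac1n\ln\sigma_i(T)-\lambda\Big)^+\longrightarrow\Phi(\ln a,\ln b-\lambda)\quad\text{in probability.}
\]
\end{lemma}

\emph{Proof.} Put $H(p)=\frac12\ln\det(I+T_n(p)^\top T_n(p))$. Up to $O(d)$, this equals both $\sum_i\ln^+\sigma_i(T_n(p))$ and $\max_Y\ln|\Delta_Y(p)|$, where $Y$ ranges over subsets of the initial and final rows. Let
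\[
p^\lambda=(\ln a-\lambda/d,\ \ln b-\lambda),\qquad\bar p=(\ln a,\ \ln b-\lambda).
\]
Rescaling $u_t$ by $e^{-\lambda t/d}$ shows that the quantity in the lemma is $H(p^\lambda)/N+o(1)$. Eliminating the triangular part of $A^p_\Omega$ gives
\begin{equation}\label{GH}
G(\Omega,p)=\tfrac12\ln\det\sum_{j=0}^nT_j(p)^\top T_j(p)\ \ge\ H(p).
\end{equation}

\emph{Upper bound.} Tile $\Omega$ by squares of a fixed side $r$. By Lemma \ref{l:law}(b,c), the average of $G(\cdot,p^\lambda)$ over the tiles converges in probability to $\E_\nu G(Q_r,\bar p)$. By subadditivity and (\ref{GH}), for every $\epsilon>0$ we have $H(p^\lambda)/N\le\Phi(\bar p)+\epsilon$ with probability $1-o(1)$. Since $H(p^\lambda)/N$ is bounded, it remains to prove the matching lower bound in expectation.

\emph{Lower bound at a point of differentiability.} Convex functions are differentiable almost everywhere. Choose $p^*$ with $\|p^*-\bar p\|_\infty<\eta<1$ at which both $\Phi$ and $\check\Phi$ are differentiable. Let $p\to p^*$ with $p\in d^{-1}\mathbb Z^2$.

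Tile all but $O(d)$ sites of $\Omega$ by boxes of side $\lfloor d/4\rfloor$. The Gram matrix of $A^p_\Omega$ differs by a matrix of rank $O(d)$ from the direct sum of the Gram matrices of the boxes and an identity on the remaining sites. Its eigenvalues are at least $e^{-Cn}$, because $e^{p_1}<1/2$ and the triangular part can be inverted row by row. Eigenvalue interlacing gives
\[
G(\Omega,p)\ge\sum_BG(B,p)-Cd\,(1+\epsilon d)-CnD,
\]
with $D$ as in Lemma \ref{l:few}. Since $\epsilon$ is arbitrary, $\E G(\Omega,p)\ge N\Phi(p^*)-o(N)$.

By (\ref{GH}), $2(G-H)$ is the sum of the logarithms of the $d$ eigenvalues of the form $\sum_j\|u^j\|^2$ relative to the form $\|u^0\|^2+\|u^n\|^2$. These eigenvalues are at most $e^{Cn}$. Take a solution in the span of the eigenvectors with eigenvalue above $e^{4\epsilon d}$, and set it to zero outside $\Omega$. The result satisfies the equations at all times, with relative error at most $Ce^{-2\epsilon d}$. The matrix of all the equations, restricted to the variables in $\Omega$, is $(A^p_\Omega)^\top$ for the reversed signs. By Lemma \ref{l:few}, the expected number of such eigenvalues is $o(d)$. Hence $\E(G-H)=o(N)$, and $\E H(p)\ge N\Phi(p^*)-o(N)$.

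\emph{Return to the true parameter.} For each sign pattern $s$ and each $p\in d^{-1}\mathbb Z^2\cap[-d,d]^2$, choose a set $Y$ in the initial and final rows that maximizes $|\Delta_Y(p)|$. Let $\mathcal B(s)$ be the set of $a$ for which $w=a^d/b$ is within $d^{-30}w$ of a root of one of these $P_Y$. There are $O(d^5)$ roots, and $\ln w$ has derivative at least $1$ in $a$. So Lemma \ref{l:law}(d) applies to $\mathcal B(s)$.

Suppose $a\notin\mathcal B(s)$. On passing from $p^\lambda$ to $p$, the argument of $P_Y$ changes from $w$ by a factor of at most $e^{2\eta d}$. Each linear factor of $P_Y$ therefore grows by a factor of at most $3d^{30}e^{2\eta d}$. By (\ref{minor}),
\[
H(p^\lambda)\ge H(p)-(3\eta+o(1))N .
\]
Take expectations, let $d\to\infty$, and then let $\eta\to0$. The exceptional set of $a$ depends only on $M$. \qed

\subsection{Infinite times}

A subspace that has expanded during one block could be aligned with the slow directions of the next. We show that a strip of $m=2Kd$ rows between the blocks removes nearly all such alignment, where $K$ is an absolute constant. Along with (\ref{tan}) we use the adjoint equation
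\begin{equation}\label{adj}
s_tv_t+av_{t+1}+bv_{t+d}=0 .
\end{equation}
Both equations are imposed at the sites of the strip. A solution of either is determined by any $d$ consecutive values.

\begin{lemma}[Solutions have few zeros]\label{l:zeros}
With probability $1-o(1)$, every nonzero solution of (\ref{tan}) or (\ref{adj}) vanishes at no more than $0.42\,md$ sites of the strip.
\end{lemma}

\emph{Proof.} We treat (\ref{adj}). The probabilistic facts used below are unchanged by reversing time, which gives the result for (\ref{tan}).

Put $\eta=1/100$ and let $\mathsf H$ be the binary entropy function, in natural units. Fix $\kappa>0$ so small that
\begin{equation}\label{kappa}
\kappa/200+\mathsf H(2\kappa)<(\eta-2\kappa)\ln2,
\end{equation}
and put $K=\lceil1/\kappa\rceil$. Lemma \ref{l:free} is used with this $\kappa$.

Call $t$ a \emph{cancellation} if $v_t\ne0$ and $v_{t+d}=0$. For a zero $x$ beyond the first $d$ rows of the strip, let $I_\ell(x)=[x-\ell d,\,x-\ell d+\ell]$. The values on $I_\ell(x)$ determine those on $I_{\ell-1}(x)$. The \emph{depth} of $x$ is the least $\ell$ for which $v$ is not identically zero on $I_\ell(x)$. It is less than $d$. If the depth is $\ell$, then (\ref{adj}) forces $v$ to be nonzero throughout $I_\ell(x)$. So $x-\ell d$ begins a string of $\ell$ consecutive cancellations.

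\emph{Deep zeros.} All sites in a maximal run of consecutive zeros have the same depth. Two zeros of depth at least $\ell$ in different runs are more than $\ell$ apart. Otherwise their intervals $I_{\ell-1}$ would form a single interval of zeros, and $v$ would vanish between them. So a row meets at most $2d/\ell$ runs of depth at least $\ell$.

Let $X_j$ be the set of cancellations $x-\ell d$, where $x$ runs over the zeros in row $j$ of depth $\ell>\ell_0$. It has at most one site per column. Specifying the endpoints and depths of the runs with depth in $[2^k,2^{k+1})$ takes at most $\exp(Ck2^{-k}d)$ choices. For a large absolute $\ell_0$, the set $X_j$ thus belongs to a fixed family of at most $e^{\kappa d/200}$ sets. By Lemma \ref{l:free}(b), we may assume that every set in these families has at most $\kappa d$ unsound sites.

Suppose some solution has at least $\eta md$ zeros of depth greater than $\ell_0$. Then for some residue class of $j$ modulo $2d$, the union $X$ of the at most $K$ sets $X_j$ has at least $\eta Kd$ elements. Impose the conditions $v_{t+d}=0$, $t\in X$, on the solution space in increasing order of $t$. At most $d$ of them lower its dimension. Remove these sites and the unsound ones from $X$. By Lemma \ref{l:free}(a) the remaining set $X'$ is free, and $|X\setminus X'|\le2\kappa Kd$.

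At a site $t\in X'$, the functional $s_tv_t+av_{t+1}$ vanishes on the current space, while $v_t$ does not. With solutions parametrized by their first row, that space and the functionals $v_t,v_{t+1}$ depend only on $X$ and the signs before $t$. So these data determine $s_t$. Given $X$, $X'$ and the signs outside $X'$, only one pattern on $X'$ is therefore possible. By (U) and a union bound, the probability of the whole event is at most
\[
2d\;e^{\kappa Kd/200}\,e^{\mathsf H(2\kappa)Kd}\,2^{-(\eta-2\kappa)Kd}.
\]
This is $o(1)$ by (\ref{kappa}).

\emph{Shallow zeros.} Let $z_\ell$ be the fraction of sites that begin a string of $\ell$ cancellations. Let $\pi$ be the fraction of sites with $v_tv_{t+1}\ne0$. We claim that with probability $1-o(1)$ every solution satisfies
\begin{equation}\label{shallow}
z_\ell\le2^{-\ell}\pi+\eta/\ell_0\qquad(1\le\ell\le\ell_0).
\end{equation}
Suppose first that the signs are independent and fair. Fix a set $Y$ of at most $d$ sites, and let $W_t$ be the space of solutions vanishing on $Y\cap(-\infty,t]$. Call $t$ \emph{live} if $v_t\not\equiv0$ on $W_t$. Call $t$ \emph{marked} if $t$ and $t+1$ are live and, on $W_{t+d-1}$, we have $v_t\not\equiv0$ and $v_{t+d}\equiv0$.

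The signs before $t$ decide whether $t$ and $t+1$ are live. Given those signs, at most one value of $s_t$ makes $t$ marked. Apply Azuma's inequality in each residue class modulo $\ell$. It gives (\ref{shallow}) for marked and live sites, with error $\eta/2\ell_0$, except with probability $Ce^{-cmd}$, where $c>0$ is absolute. A union bound over the $e^{O(d\ln d)}$ sets $Y$ preserves an estimate of this form.

Given a solution $v$, impose its zeros in increasing order, and let $Y$ consist of those that lower the dimension. For this $Y$, the live sites are exactly those where $v\ne0$, and all but $d$ cancellations are marked. This proves (\ref{shallow}) for fair signs.

For the true signs, the states producing a given pattern on the strip have volume at most $2^db^{-md}$. The density $h$ of the state satisfies $\|h\|_{d/(d-1)}\le40$, so the set where $h>e^{d^{3/2}}$ has probability $o(1)$. The failure probability is therefore at most $o(1)+C2^de^{d^{3/2}}(2/b)^{md}e^{-cmd}$. This is $o(1)$ for small $a$.

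\emph{Counting.} Let $z$ be the fraction of zeros. In each column, transitions from nonzero to zero and from zero to nonzero alternate. By (\ref{adj}), the latter occur exactly when $v_t=0\ne v_{t+1}$. Hence $\pi=1-z-z_1+o(1)$. The deep zeros and the first $d$ rows each account for a fraction at most $\eta$, so $z\le\sum_{\ell\le\ell_0}z_\ell+2\eta$. Using (\ref{shallow}) for all $\ell$, and then only for $\ell\ge2$, gives
\[
z\le\pi+3\eta,\qquad z\le z_1+\pi/2+3\eta .
\]
Up to $o(1)$, these read $2z+z_1\le1+3\eta$ and $3z-z_1\le1+6\eta$. Adding them gives $z\le0.418+o(1)$. \qed

\medskip
We next replace exact zeros by exponentially small values. Solutions of (\ref{tan}) are normed by their values on the row before the strip, and solutions of (\ref{adj}) by their values on the row after it. From now on constants may depend on $a$.

\begin{lemma}[Solutions are rarely small]\label{l:small}
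For almost every $a$ and every $\epsilon>0$ there is $C_\epsilon$ such that the following holds with probability $1-o(1)$. For every space of solutions of (\ref{tan}) or (\ref{adj}) of dimension at least $\epsilon d$, the set $Z$ of sites of the strip at which all its unit vectors have modulus at most $e^{-C_\epsilon d}$ satisfies $|Z|<0.45\,md$.
\end{lemma}

\emph{Proof.} By time reversal it suffices to treat (\ref{tan}). We may restrict to $a\ge a_1$ for a fixed $a_1>0$. Call a $d$-tuple $Y$ of sites \emph{resonant} if $P_Y$ is a nonzero polynomial with a root within $e^{-\Gamma d}$ of $w$. For given signs, each $Y$ is resonant for a set of $a$ of measure at most $2me^{-\Gamma d}a_1^{-d}$. Let $\mathcal B(s)$ be the set of $a$ for which at least a fraction $0.03^d$ of all $d$-tuples is resonant. For a large constant $\Gamma$, Markov's inequality gives $|\mathcal B(s)|\le d^{-20}$. By Lemma \ref{l:law}(d) we may assume that $a\notin\mathcal B(s)$. We also assume the conclusion of Lemma \ref{l:zeros}.

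Suppose $|Z|\ge0.45\,md$, and draw $d$ sites uniformly at random. Before each draw, some nonzero solution vanishes at all the sites already drawn. By Lemma \ref{l:zeros} it is nonzero at no fewer than $0.03\,md$ sites of $Z$. So at least a fraction $0.03^d$ of all tuples lie in $Z$ and have $\Delta_Y\ne0$.

One of these tuples is not resonant. Since the leading coefficient of $P_Y$ is a nonzero integer, (\ref{minor}) gives
\[
|\Delta_Y|\ge a_1^{md}e^{-\Gamma dm}\ge e^{-Cd^2}.
\]
The map $u^0\mapsto u|_Y$ has norm at most $e^{Cd}$. By the definition of $Z$, it has at least $\epsilon d$ singular values not exceeding $\sqrt d\,e^{-C_\epsilon d}$. For large $C_\epsilon$ this contradicts the bound on its determinant. \qed

\begin{lemma}[Transversality across a strip]\label{l:trans}
Let $S$ be the tangent matrix across the strip. Let $U,W\subset\mathbb R^d$ be subspaces of equal dimension that depend only on the signs outside the strip, and let $\mathrm{pr}_W$ be the orthogonal projection onto $W$. Put $\delta=\frac14e^{-2C_\epsilon d}$. For almost every $a$, with probability $1-o(1)$ uniformly in $U$ and $W$, the map $\mathrm{pr}_WS|_U$ has at most $2\epsilon d$ singular values below $\delta$.
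\end{lemma}

\emph{Proof.} Let $D(s)$ be the number of such singular values, and let $s^x$ be $s$ with the sign at $x$ reversed. This reversal changes $S$ by a matrix of rank at most one, so $|D(s^x)-D(s)|\le1$.

Define the matrix $Q$ by $(Qu)_i=bu_i+a\mathbf 1_{i=1}u_d$. Let $u$ solve (\ref{tan}) with the signs $s^x$, and let $v$ solve (\ref{adj}) with the signs $s$. Summation by parts over the strip gives
\begin{equation}\label{wronski}
\langle Q^\top v^{m+1},u^m\rangle-\langle Q^\top v^1,u^0\rangle=-2s_xu_xv_x .
\end{equation}
Without the reversal the right side is zero, so $Q^\top v^1=S^\top Q^\top v^{m+1}$.

Let $\mathcal R(s)$ be the set of sites $x$ at which $|u_x|>\sqrt\delta$ for some solution with the signs $s$ whose initial row is a unit vector in the span of the $D(s)$ small right singular vectors. Define $\mathcal L(s)$ likewise from the solutions $v$ for which $Q^\top v^{m+1}$ is a unit vector in the span of the small left singular vectors. Since $\|Q\|\le2$, Lemma \ref{l:small} applies to both sets. Outside an event of probability $o(1)$, both contain at least $0.55\,md$ sites whenever $D(s)\ge\epsilon d$.

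No site $x$ lies in both $\mathcal L(s)$ and $\mathcal R(s^x)$. If one did, each term on the left of (\ref{wronski}) would have modulus at most $\delta$, while the right side would have modulus greater than $2\delta$.

Now choose $x$ uniformly in the strip, and let $\pi_k=\PP(D\ge k)$. Apply Lemma \ref{l:free} to the family of rows. With probability $1-o(1)$, the set $\{x\}$ is free for all but a fraction $\kappa<0.01$ of the sites. By (U), reversing $s_x$ preserves the measure on the event that $\{x\}$ is free. Hence, uniformly in $k\ge\epsilon d+1$,
\[
0.54\,\pi_k-o(1)\le\PP\big(D\ge k,\ x\in\mathcal L,\ \{x\}\text{ free}\big)\le\PP\big(D\ge k-1,\ x\notin\mathcal R\big)\le0.45\,\pi_{k-1}+o(1).
\]
So $\pi_k\le\frac56\pi_{k-1}+o(1)$. Iterating gives $\PP(D>2\epsilon d)=o(1)$. \qed

\medskip
\emph{Proof of Theorem \ref{thm}.} (a) The measure $\mu_d$ is given by Lemma \ref{l:law}(a). Because the uniform density converges to $h_*$, every invariant set of full $\mu_d$-measure has full Lebesgue measure. Forward induction in (\ref{tan}) shows that solutions grow at most like $(b/(1-a))^{t/d}$. Backward induction shows that they grow at least like $(b/(1+a))^{t/d}$. These are the stated bounds. The exponents sum to $\ln|\det D\mathbf F|=\ln b$. The sign partition is generating, and $\ln h_*\in L^1(\mu_d)$ because $h_*\in L^{d/(d-1)}$. Rokhlin's entropy formula then gives $h_{\mu_d}=\int\ln(b\,h_*\circ\mathbf F/h_*)\,d\mu_d=\ln b$.

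(b) Fix $a$ for which Lemmas \ref{l:finite} and \ref{l:trans} hold, and let $n=Md$. The numbers $n^{-1}\ln\sigma_i(T)$ lie in $[0,\ln3]$. By Lemma \ref{l:finite}, their distribution converges in probability to a deterministic limit that does not depend on $M$. Let $\Lambda_\beta$ be its nonincreasing quantile function, so that (\ref{formula}) holds. For $k=\lceil\rho d\rceil$,
\[
\frac1{nd}\,\E\sum_{i\le k}\ln\sigma_i(T)\longrightarrow I(\rho):=\int_0^\rho\Lambda_\beta .
\]
By subadditivity in time, the limit superior of $\chi_1+\dots+\chi_k$ is at most $I(\rho)$.

For the reverse inequality, divide the rows after row $2d$ into periods. Each period consists of a strip, with matrix $S$, followed by a block of $n$ rows, with matrix $T$. Follow the tangent evolution of a fixed $k$-dimensional subspace. Its position $U$ at the start of a period depends only on earlier signs. The span $W$ of the first $k$ right singular vectors of $T$ depends only on signs after the strip.

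By Lemma \ref{l:trans}, with probability $1-o(1)$ there is a subspace $U'\subset U$ of codimension at most $2\epsilon d$ on which $\|\mathrm{pr}_WSu\|\ge\delta\|u\|$. We have $\|T\xi\|\ge\|T\,\mathrm{pr}_W\xi\|$ for all $\xi$, and all singular values of $TS$ are at least $1$. So the logarithm of the volume expansion on $U$ is at least that on $U'$, which is at least
\[
\sum_{i\le k}\ln\sigma_i(T)-2\epsilon d\,n\ln3-d\ln(1/\delta).
\]
On the exceptional event the logarithm of the expansion is still nonnegative.

The long-time growth rate of $k$-dimensional volume is almost surely at most $\chi_1+\dots+\chi_k$. Sum over the periods at fixed $d$, take expectations, and use Fatou's lemma for the bounded averages. Each period lasts $(M+2K)d^2$ time steps, so
\[
\liminf_{d\to\infty}\,(\chi_1+\dots+\chi_k)\ge\frac{M\,(I(\rho)-3\epsilon)-2C_\epsilon}{M+2K}.
\]
Letting $M\to\infty$ and then $\epsilon\to0$ gives $\chi_1+\dots+\chi_{\lceil\rho d\rceil}\to I(\rho)$. The piecewise linear interpolations of these partial sums are concave in $\rho$, with slopes $d\chi_i$. Their slopes therefore converge wherever $I$ is differentiable. \qed

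\section{Summary}

For almost every $\beta$ in an interval $(\beta_0,1)$, the rescaled Lyapunov spectrum of the delayed tent map converges as the delay grows, and (\ref{formula}) gives the limit. The entropy equals $\ln2\beta$ throughout the interval. The scaling of the exponents and the invariance of the entropy, proved in \cite{AA} for a pure delay, thus survive a mixing of states whose strength stays fixed as the delay grows.

Several questions remain. We have not computed $\beta_0$, and the proof does not reach the range $0.3<\beta<0.7$ emphasized in \cite{AA}, nor the logistic map. The null set of parameters enters only through the roots of the polynomials $P_Y$, and we do not know whether any exception occurs. The theorem concerns the distribution of the exponents and does not give a limit for $d\chi_1$ alone. Finally, it does not determine the shape of $\Lambda_\beta$. In particular, we have not shown that $\Lambda_\beta$ is nonconstant, or that it is continuous as \cite{AA} suggests.

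\end{document}
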